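# A short proof that linear arrangement above the number of edges is fixed-parameter tractable, in subexponential time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutin, Rafiey, Szeider and Yeo proved that one can decide in time $O(n+m+5.88^k)$ whether a graph with $n$ vertices and $m$ edges has a linear arrangement of cost at most $m+k$. We give a self-contained proof from three short lemmas, with the better bound $O(n+m)+2^{O(\sqrt k\log k)}$. The algorithm truncates long paths of degree-2 vertices and then solves a shortest-path problem. Two optional sections reprove the known linear kernel and improve the time to $O(n+m)+2^{O(\sqrt k)}$.

## 1. Introduction

Graphs are finite and simple, and are given by adjacency lists. An *ordering*, or linear arrangement, of a graph $G$ is a list $v_1,\dots,v_n$ of its vertices. The *length* of an edge $v_iv_j$ is $|i-j|$. The *cost* of the ordering is the sum of the lengths of the $m$ edges. Its *net cost* is

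$$\text{cost}-m=\sum_{e\in E(G)}(\operatorname{length}(e)-1).$$

Let $\operatorname{ola}^+(G)$ be the minimum net cost. Orderings that attain it are *optimal*.

### Previous results

Fernau [2] asked whether deciding $\operatorname{ola}^+(G)\le k$ is fixed-parameter tractable in $k$. The main theorem of Gutin, Rafiey, Szeider and Yeo [6] answers this: in time $O(n+m+5.88^k)$ one can decide whether $\operatorname{ola}^+(G)\le k$ and, if so, find an optimal ordering.

Their proof has two parts. The first reduces a connected graph to a kernel with at most $5k+2$ vertices and $6k+1$ edges. It uses eight lemmas, involving an exchange argument, Menger's theorem and a decomposition into bridgeless components. The second enumerates all cheap orderings of a spanning tree of the kernel. It bounds their number by two inductions with numerically tuned constants.

The survey of Gutin and Mnich [5] records this theorem and asks for a faster algorithm as its Open Problem 1. I know of no earlier improvement or simpler proof.

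### What is new

**Theorem 1.** *Given a graph $G$ and an integer $k\ge2$, one can decide whether $\operatorname{ola}^+(G)\le k$, and if so compute $\operatorname{ola}^+(G)$ and an optimal ordering, in deterministic time*

$$O(n+m)+2^{O(\sqrt k\log k)}.$$

This time is $O(n+m+c^k)$ for every fixed $c>1$, in particular for $c=5.88$. For $k<2$, run the algorithm with parameter $2$ and compare the result with $k$. So Theorem 1 contains the main theorem of [6] in full.

The whole proof is in Section 2. It replaces each part of the original proof by one observation.

1. In an ordering of a connected graph with net cost at most $k$, all but $3k+2$ vertices lie on paths that can be stretched or shrunk for free. This both justifies truncating long paths and shows that $O(k^2)$ vertices remain.
2. Every prefix of such an ordering cuts only $O(\sqrt k)$ edges of a fixed spanning tree. These edges determine the prefix up to complementation, so there are few possible prefixes.

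Because we count prefixes instead of orderings, any polynomial bound on the kernel size suffices. The structural analysis in [6] is therefore not needed.

Sections 3 and 4 are not used for Theorem 1. Section 3 gives a short proof of the $5k+2$ kernel of [6]. Section 4 removes the logarithm from the exponent.

### Borrowed ideas

Suppressing degree-2 vertices and passing to a spanning tree both appear in [6]. Dynamic programming over prefixes follows Held and Karp [7]; see [1] for vertex-ordering problems. Fomin and Pilipczuk [3] restricted this dynamic program to small cuts for layout problems on semi-complete digraphs. They also bounded cut sizes by separating short edges from long ones. We apply that idea to a spanning tree.

## 2. Proof of Theorem 1

### 2.1 Plain vertices

Fix an ordering $v_1,\dots,v_n$. An edge *passes over* the vertices strictly between its ends, and it is *long* if its length is at least 2. Call $v_i$ *plain* if $1<i<n$ and no long edge ends at $v_i$ or passes over it.

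**Lemma 1.** *In an ordering of a connected graph with net cost at most $k$:*

- *(a) At most $3k+2$ vertices are not plain.*
- *(b) The neighbours of a plain vertex $v_i$ are exactly $v_{i-1}$ and $v_{i+1}$.*
- *(c) Let $v_i$ be plain. Replace the path $v_{i-1}v_iv_{i+1}$ by a path from $v_{i-1}$ to $v_{i+1}$ with any number $j\ge0$ of new inner vertices, listed in path order where $v_i$ stood. Then the net cost does not change.*

*Proof.* (a) An edge of length $\ell\ge2$ ends at or passes over $\ell+1\le3(\ell-1)$ vertices. Summing over the long edges gives at most $3k$ vertices. Add $v_1$ and $v_n$.

(b) Only $v_{i-1}$ and $v_{i+1}$ can be neighbours of $v_i$. No edge passes over $v_i$, so connectivity forces both to be neighbours.

(c) Only edges of length 1 are removed or added. No edge passes over $v_i$, so no other length changes and no parallel edge arises. ∎

### 2.2 Truncating threads

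Let $G$ be connected and put $q=3k+3$. A *thread* is a component of the subgraph induced by the vertices of degree 2. It is a path, unless $G$ itself is a cycle.

In every thread with more than $q$ vertices, contract edges until exactly $q$ vertices remain. Call the resulting connected graph $H$. It can be computed in linear time.

**Lemma 2.**

- *(a) If $\operatorname{ola}^+(G)\le k$, then $\operatorname{ola}^+(H)\le\operatorname{ola}^+(G)$ and $|V(H)|<q^2$.*
- *(b) An ordering of $H$ with net cost at most $k$ can be turned into an ordering of $G$ with the same net cost in time $O(n+m+k)$.*

*Proof.* In an ordering with net cost at most $k$, every thread with at least $q$ vertices contains a plain vertex, by Lemma 1(a). Applying Lemma 1(c) there, we can shorten the thread by one vertex, or lengthen it by any amount, at the same net cost. Up to isomorphism, the resulting graph does not depend on where in the thread this is done.

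(a) Start with an optimal ordering of $G$ and shorten threads repeatedly. This gives an ordering of $H$ with the same net cost.

In that ordering, a run of consecutive plain vertices lies in a single thread by Lemma 1(b), so it has at most $q$ vertices. Each maximal run directly follows one of the at most $q-1$ non-plain vertices. Hence $|V(H)|\le(q-1)(q+1)<q^2$.

(b) Find the plain vertices by scanning the intervals spanned by the long edges. Pick one in each truncated thread, and use it to restore the thread to its original length. The other plain vertices stay plain. Finally, rename the vertices along each restored thread as in $G$. ∎

### 2.3 Few prefixes

An edge *leaves* a vertex set $S$ if exactly one of its ends is in $S$.

**Lemma 3.** *For a connected graph $H$ with $N$ vertices, one can decide whether $\operatorname{ola}^+(H)\le k$, and if so find an optimal ordering, in time $N^{O(\sqrt k)}$.*

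*Proof.* Fix a spanning tree $T$ of $H$ and put $r=\lceil\sqrt k\,\rceil$. Let

$$\mathcal F=\{S\subseteq V(H):\text{ at most }3r\text{ edges of }T\text{ leave }S\}.$$

Each subset of $E(T)$ is the set of tree edges leaving $S$ for exactly two complementary sets $S$. To find them, traverse $T$ and switch sides at the chosen edges. So $|\mathcal F|\le2N^{3r}$, and $\mathcal F$ can be listed in time $N^{O(r)}$.

*Claim: every prefix $S=\{v_1,\dots,v_i\}$ of an ordering with net cost at most $k$ belongs to $\mathcal F$.*

Consider the edges of $T$ that leave $S$. Those of length at most $r$ form a forest on the at most $2r$ vertices $v_j$ with $i-r<j\le i+r$. So there are fewer than $2r$ of them. Each of the others contributes at least $r$ to the net cost, so there are at most $k/r\le r$ of those. This proves the claim.

Let $d(S)$ be the number of edges of $H$ leaving $S$. Form an acyclic digraph on $\mathcal F$ with an arc of weight $d(S)$ from $S$ to $S\cup\{v\}$ whenever $v\notin S$ and both sets are in $\mathcal F$.

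The paths from $\emptyset$ to $V(H)$ correspond to the orderings whose prefixes all lie in $\mathcal F$. The weight of a path equals the cost of its ordering, because an edge of length $\ell$ leaves exactly $\ell$ prefixes.

Compute a shortest such path, in time $N^{O(r)}$. If $\operatorname{ola}^+(H)\le k$, it gives an optimal ordering, by the claim. Otherwise there is no path of weight at most $|E(H)|+k$. ∎

### 2.4 The algorithm

For a connected graph $G$:

1. Truncate the threads to obtain $H$. Reject if $|V(H)|\ge q^2$.
2. Apply Lemma 3 to $H$. Reject if $\operatorname{ola}^+(H)>k$.
3. Turn the optimal ordering of $H$ into an ordering of $G$ by Lemma 2(b).

Both rejections are correct by Lemma 2(a). If step 3 is reached, its output has net cost $\operatorname{ola}^+(H)\le k$. Then $\operatorname{ola}^+(G)\le k$, and Lemma 2(a) shows that the output is optimal. The time is $O(n+m)+q^{O(\sqrt k)}$.

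For an arbitrary graph, $\operatorname{ola}^+$ is the sum of its values on the components. Indeed, listing the components one after another, while keeping the order within each, lengthens no edge.

A component has $\operatorname{ola}^+=0$ exactly when it is a path, possibly a single vertex. Recognize and order these components in linear time. If more than $k$ other components remain, reject. Otherwise run the algorithm above on each of them. Reject if some run rejects or the net costs sum to more than $k$. If not, concatenate the orderings. The total time is

$$O(n+m)+k\cdot(3k+3)^{O(\sqrt k)}=O(n+m)+2^{O(\sqrt k\log k)}.$$

This completes the proof of Theorem 1. ∎

## 3. Supplement: the linear kernel

The reduction rule and the bounds in this section are those of [6]. Only the proof is new. Here $k$ is any positive integer.

For a connected graph $A$ and a vertex $a$ of $A$, let $p(A,a)$ be the minimum, over all orderings of $A$, of the net cost plus the number of vertices after $a$.

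**Lemma 4.** *Let $G$ consist of disjoint connected graphs $A$ and $B$, each with more than $k$ vertices, joined by a path from $a\in V(A)$ to $b\in V(B)$ with $j\ge0$ new inner vertices. Then*

$$\operatorname{ola}^+(G)\le p(A,a)+p(B,b),$$

*with equality if $\operatorname{ola}^+(G)\le k$. In particular, $\min\{\operatorname{ola}^+(G),k+1\}$ does not depend on $j$.*

*Proof.* For the inequality, list an ordering attaining $p(A,a)$, then the inner vertices of the path, then the reverse of an ordering attaining $p(B,b)$.

Now take an ordering of $G$ with net cost at most $k$. The net cost counts the pairs $(e,x)$ in which the edge $e$ passes over the vertex $x$. The first and last vertices are not both in $A$. Otherwise a path in $A$ joining them would pass over all of $B$, giving more than $k$ pairs.

Reversing the ordering does not change the pairs, so assume that the last vertex $z$ is not in $A$. Some path from $a$ to $z$ meets $A$ only in $a$, and it passes over every vertex of $A$ after $a$. In addition, the pairs with both $e$ and $x$ in $A$ count the net cost of the induced ordering of $A$. So at least $p(A,a)$ pairs have $x\in V(A)$. By symmetry, at least $p(B,b)$ pairs have $x\in V(B)$. ∎

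**Theorem 2 ([6]).** *From a connected graph $G$ one can compute in linear time a graph $G'$ with*

$$\min\{\operatorname{ola}^+(G'),k+1\}=\min\{\operatorname{ola}^+(G),k+1\}.$$

*If $\operatorname{ola}^+(G)\le k$, then $G'$ has at most $5k+2$ vertices and at most $6k+1$ edges.*

*Proof.* Call $w$ *suppressible* if it has degree 2 and $G-w$ has two components, each with more than $k$ vertices. To *suppress* $w$, delete it and join its two neighbours. By Lemma 4, this preserves $\min\{\operatorname{ola}^+,k+1\}$.

Suppressing $w$ does not change whether another vertex $v$ is suppressible. The degree of $v$ is unchanged. The components of $G-v$ keep their vertex sets, except that one of them loses $w$. That one still has more than $k$ vertices, since it contains the component of $G-w$ that avoids $v$.

So suppressing all suppressible vertices of $G$ gives a graph $G'$ with none. A degree-2 vertex is suppressible exactly when both its edges are bridges with more than $k$ vertices on each side. Depth-first search finds the bridges [8], and subtree sizes give the sizes of their sides. Hence $G'$ can be computed in linear time.

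Suppose that $v_1,\dots,v_N$ is an ordering of $G'$ with net cost at most $k$. A plain vertex $v_i$ has degree 2 and separates the vertices before it from those after it. It would therefore be suppressible if $k+2\le i\le N-k-1$. Thus at most $2k$ vertices are plain, and Lemma 1(a) gives $N\le5k+2$.

At most $N-1$ edges have length 1 and at most $k$ are long, so there are at most $6k+1$ edges. ∎

## 4. Supplement: removing the logarithm

**Theorem 3.** *The task of Theorem 1 can be carried out in time $O(n+m)+2^{O(\sqrt k)}$ and polynomial space.*

*Proof.* It suffices to replace Lemma 3 for graphs $H$ with $N<q^2$ vertices. We use the divide-and-conquer scheme of Gurevich and Shelah [4] (see also [1]), restricted to sets that cut few edges of the spanning tree $T$. Let $t(S)$ be the number of edges of $T$ leaving $S$.

**The procedure.** For vertex sets $A\subsetneq B$, a *chain* from $A$ to $B$ is a sequence of sets that adds one vertex at a time. Its weight is the sum of $d(S)$ over its members other than $B$. As before, chains from $\emptyset$ to $V(H)$ are orderings, and weight equals cost.

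Define $\mathrm{Solve}(A,B)$ as follows, where $L=|B\setminus A|$. If $L=1$, return the only chain. Otherwise try every set $S$ with

$$A\subset S\subset B,\qquad L/4\le|S\setminus A|\le3L/4,\qquad t(S)\le1+3k/L. \tag{1}$$

For each one, call $\mathrm{Solve}(A,S)$ and $\mathrm{Solve}(S,B)$, and concatenate the results if both succeed. Return the lightest chain found, or fail if there is none.

**Correctness.** Suppose $\operatorname{ola}^+(H)\le k$, and let $S_0,\dots,S_N$ be the prefixes of an optimal ordering. Since $T$ has $N-1$ edges,

$$\sum_{i=1}^{N-1}(t(S_i)-1)=\sum_{e\in E(T)}(\operatorname{length}(e)-1)\le k.$$

Every term on the left is nonnegative, because $T$ is connected.

Let $A=S_a$ and $B=S_b$ with $L=b-a\ge2$. At least $\lfloor L/2\rfloor\ge L/3$ prefixes satisfy the first two conditions of (1). By averaging, one of them satisfies the third. By induction on $L$, the call $\mathrm{Solve}(A,B)$ returns a chain no heavier than $S_a,\dots,S_b$. So $\mathrm{Solve}(\emptyset,V(H))$ returns an optimal ordering.

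If instead $\operatorname{ola}^+(H)>k$, this call fails or returns an ordering with net cost above $k$, and we reject.

**Listing the sets in (1).** Root $T$. A set $S$ with $A\subseteq S\subseteq B$ is determined by two pieces of data:

- whether it contains the root;
- which non-root vertices of $B\setminus A$ have a parent edge that leaves $S$.

Indeed, membership is already known outside $B\setminus A$, and the rest can be recovered from the root downwards. So it suffices to test

$$\beta(L)=2\sum_{j\le1+3k/L}\binom Lj$$

candidates, each in time polynomial in $N$.

Put $s=\sqrt{3k}$ and $x=L/s$. If $x\le1$, the sum is at most $2^L\le e^{sx}$. If $x>1$, use the standard bound $\sum_{j\le w}\binom Lj\le(eL/w)^w$, valid for real $0<w\le L$. With $w=3k/L=s/x$, it gives

$$\sum_{j\le w+1}\binom Lj\le(L+1)\sum_{j\le w}\binom Lj\le(L+1)(ex^2)^{s/x}\le(L+1)e^{4s/\sqrt x},$$

since $1+2\ln x\le4\sqrt x$. In both cases,

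$$\beta(L)\le2(N+1)\exp\bigl(4s\min\{x,x^{-1/2}\}\bigr). \tag{2}$$

**Time and space.** Along a branch of the recursion, each value of $x$ is at most $3/4$ of the previous one. So the depth is $O(\log N)$. The terms $\min\{x,x^{-1/2}\}$ along a branch sum to $O(1)$, because those with $x>1$ and those with $x\le1$ are each dominated by a geometric series.

A call has at most $2\beta(L)$ children. By (2), the product of these numbers along any branch is at most

$$2^{O(\sqrt k+\log^2N)}=2^{O(\sqrt k)},$$

since $N=O(k^2)$. By induction on height, the largest such product bounds the number of leaves of the recursion tree. Hence there are $2^{O(\sqrt k)}$ calls, and each does $\beta(L)N^{O(1)}=2^{O(\sqrt k)}$ work of its own. Candidates are generated one at a time, so the recursion uses space polynomial in $k$. ∎
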